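\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\s}{\mathbb S}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The critical period for fractional Delaunay solutions]
{The critical period for Delaunay-type solutions of the fractional Yamabe problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of DelaTorre, del Pino, Gonz\'alez and Wei that the periodic minimizers for the fractional Yamabe problem with an isolated singularity are constant up to and including a critical period, and nonconstant beyond it. The key is an elementary differential inequality for the symbol of the operator.
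\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\gamma\in(0,1)$ and $n\geq2$, and put
\[
a=\tfrac n2-\gamma,\qquad b=\tfrac n2+\gamma,\qquad \beta=\frac ba,\qquad q=\beta+1,\qquad
c_{n,\gamma}=2^{2\gamma}\frac{\Gamma(b/2)^2}{\Gamma(a/2)^2}.
\]
The fractional Yamabe equation with an isolated singularity is
\begin{equation}\label{yamabe}
(-\Delta)^\gamma w=c_{n,\gamma}w^\beta,\quad w>0\quad\text{in }\R^n\setminus\{0\},
\end{equation}
where
\[
(-\Delta)^\gamma w(x)=\kappa_{n,\gamma}\,\mathrm{P.V.}\int_{\R^n}\frac{w(x)-w(y)}{|x-y|^{n+2\gamma}}\,dy,
\qquad \kappa_{n,\gamma}=\frac{2^{2\gamma}\gamma\,\Gamma(b)}{\pi^{n/2}\Gamma(1-\gamma)}.
\]
By the work of Caffarelli, Jin, Sire and Xiong \cite{CJSX}, its singular solutions are radial and comparable to $|x|^{-a}$ near the origin. The substitution $w(x)=|x|^{-a}v(\log|x|)$ turns \eqref{yamabe} into
\begin{equation}\label{cylinder}
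\kappa_{n,\gamma}\,\mathrm{P.V.}\int_\R(v(t)-v(\tau))K(t-\tau)\,d\tau+c_{n,\gamma}v=c_{n,\gamma}v^\beta,
\end{equation}
with the kernel
\[
K(t)=\int_{\s^{n-1}}(2\cosh t-2\sigma_1)^{-b}\,d\sigma .
\]
The function $v\equiv1$ is a solution. Nonconstant periodic solutions are said to be of Delaunay type.

DelaTorre, del Pino, Gonz\'alez and Wei \cite{DPGW} obtain such solutions by minimization. For $L>0$ let $K_L(t)=\sum_{j\in\Z}K(t-jL)$ and
\begin{equation}\label{functional}
\mathscr F_L(v)=\frac{\frac\nu2\kappa_{n,\gamma}\int_0^L\int_0^L(v(t)-v(\tau))^2K_L(t-\tau)\,dt\,d\tau+c_{n,\gamma}\int_0^Lv^2\,dt}
{\big(\int_0^L|v|^q\,dt\big)^{2/q}}.
\end{equation}
The functional printed in \cite{DPGW} has $\nu=2$, while the one whose Euler--Lagrange equation is \eqref{cylinder} has $\nu=1$. To cover both, we fix an arbitrary $\nu\geq1$. Let $H^\gamma_L$ be the space of real $L$-periodic functions for which the numerator is finite, and let $c(L)$ be the infimum of $\mathscr F_L$ over $H^\gamma_L\setminus\{0\}$. Finally, set
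\begin{equation}\label{symbol}
\Theta(\xi)=\frac{\Gamma(a/2)^2}{\Gamma(b/2)^2}\,
\frac{\big|\Gamma\big(\frac{b+i\xi}2\big)\big|^2}{\big|\Gamma\big(\frac{a+i\xi}2\big)\big|^2},
\qquad m(\xi)=1+\nu\,(\Theta(\xi)-1).
\end{equation}

We prove the main theorem of \cite{DPGW}, stated there for $n\geq2+2\gamma$, in the following form.

\begin{thm}\label{main}
There is a unique $L_0>0$ such that $c(L)$ is attained by the constants only when $L\leq L_0$, and by a nonconstant function when $L>L_0$. In the second case no constant is a minimizer. Explicitly, $L_0=2\pi/\omega_0$, where $\omega_0$ is the only positive root of $m(\omega_0)=\beta$.
\end{thm}

For $\nu=1$, $L_0$ is the period of the linearization of \eqref{cylinder} at $v\equiv1$, computed by DelaTorre and Gonz\'alez \cite{DG}.

The proof in \cite{DPGW} treats small periods by regularity theory, a blow-up argument and a Liouville theorem, and large periods by truncating a bubble. It joins the two ranges through a monotonicity property of $K$, obtained from hypergeometric identities. The endpoint $L=L_0$ is handled in \cite[Proposition 4.7]{DPGW} by an argument which takes a null function of the linearized operator to be positive. That function is a translate of $\cos(2\pi t/L_0)$ and changes sign, so this step needs a replacement.

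Our proof uses none of these tools, and it treats all $L\leq L_0$ at once. On Fourier series, the numerator of $\mathscr F_L$ is diagonal with weights $m(2\pi k/L)$. We show that for $L\le L_0$ the $k$-th weight is at least $\beta|k|^{2\gamma/n}$. The weights then dominate those of the conformally invariant Sobolev inequality on the circle with the same exponent $q$, for which constants are optimal. That inequality is due to Lieb \cite{Lieb}, and its spectral form to Beckner \cite{Beckner}. We include a short proof of it, so that Theorem \ref{main} rests only on classical Gamma function formulas and the compact Sobolev embedding on the circle.

The idea of deducing a subcritical inequality from the conformal one by comparing eigenvalues is Beckner's \cite{Beckner}; see also Dolbeault and Zhang \cite{DZ}. The closest earlier work is that of Andrade, K\"onig, Ratzkin and Wei \cite[Section 6]{AKRW}, who apply this idea on $\s^1\times\s^{n-1}$ at the critical length for operators of integer order, whose symbols are polynomials. Our contribution is the estimate that makes the comparison work for fractional orders, however small (Lemma \ref{growth}). The proof of the inequality on the circle follows the second variation argument of Frank and Lieb \cite{FL}, combined with the observation of Hang and Yang \cite{HY} and Hang and Wang \cite{HW} that minimizers of a perturbed, subcritical problem are automatically balanced.

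Among related results, Jin and Xiong \cite{JX} constructed solutions of large period for all orders $\gamma<n/2$. The singular solutions of \eqref{yamabe} have recently been classified by Jin, Liao and Xiong (see \cite{JLX} for $\gamma=1/2$, and the statement in \cite[Theorem B]{ADKRWY} for $0<\gamma<1$), and for all orders in \cite{ADKRWY}. The classification theorems of \cite{JLX,ADKRWY} give the limits of the period at the two ends of the Delaunay family, but do not identify the minimizers. For the critical Hartree equation, Feng and Yang \cite{FY} found the sharp lower bound for the period by a different method.

In Section 2 we write $\mathscr F_L$ in Fourier variables. Section 3 contains the estimate for the symbol and the inequality on the circle, and Section 4 the proof of Theorem \ref{main}.

\section{Set up of the problem}

\subsection{Function spaces}
Let $\T=\R/2\pi\Z$. Integrals, norms $\|u\|_p$ and Fourier coefficients $\hat u_k$ on $\T$ are taken with respect to $dx/2\pi$. We write $H^\rho$ for the space of real functions with $\sum_k(1+|k|)^{2\rho}|\hat u_k|^2<\infty$. Recall that, for $2\le p<\infty$,
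\begin{equation}\label{compact}
H^\rho\text{ is compactly embedded in }L^p(\T)\quad\text{if }\rho>\tfrac12-\tfrac1p .
\end{equation}
The borderline index for $p=q$ will be denoted by
\[
s=\tfrac12-\tfrac1q=\tfrac\gamma n\in(0,\tfrac12).
\]

\subsection{The functional in Fourier variables}
The product formula \cite[6.1.25]{AS}, namely $\Gamma(x)^2/|\Gamma(x+iy)|^2=\prod_{j\geq0}(1+y^2/(x+j)^2)$ for $x>0$, gives
\begin{equation}\label{product}
\Theta=\prod_{j\geq0}f_j,\qquad f_j(\xi)=\frac{1+\xi^2/a_j^2}{1+\xi^2/b_j^2},\qquad a_j=a+2j,\quad b_j=b+2j .
\end{equation}
Hence $m$ is even and strictly increasing on $[0,\infty)$, with $m(0)=1$. By Stirling's formula, $m(\xi)\asymp(1+|\xi|)^{2\gamma}$. In particular $\omega_0$ is well defined.

The next lemma identifies $\Theta$ as the normalized symbol of the operator in \eqref{cylinder}, a fact known from \cite{DG}.

\begin{lem}\label{fourier}
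Let $\omega=2\pi/L$ and $v(t)=u(\omega t)$. Then $v\in H^\gamma_L$ if and only if $u\in H^\gamma$, and
\[
\mathscr F_L(v)=c_{n,\gamma}L^{2s}\,\frac{Q_\omega(u)}{\|u\|_q^2},
\qquad\text{where}\quad Q_\omega(u)=\sum_{k\in\Z}m(k\omega)|\hat u_k|^2 .
\]
\end{lem}

\begin{proof}
The classical formula for the Fourier transform of $|x|^{-z}$ \cite[Chapter IV, \S4]{SW} shows that, for $0<\operatorname{Re}z<n-2\gamma$ and $x\neq0$,
\[
(-\Delta)^\gamma|x|^{-z}=2^{2\gamma}\,\frac{\Gamma(\frac{z+2\gamma}2)\Gamma(\frac{n-z}2)}{\Gamma(\frac z2)\Gamma(\frac{n-z-2\gamma}2)}\,|x|^{-z-2\gamma}.
\]
Evaluate this at $x=e_1$ for $z=a+i\xi$ and for $z=a$, subtract, and take real parts:
\[
c_{n,\gamma}(\Theta(\xi)-1)=\kappa_{n,\gamma}\int_{\R^n}\frac{1-\cos(\xi\log|y|)}{|y|^a\,|e_1-y|^{2b}}\,dy
=\kappa_{n,\gamma}\int_\R(1-\cos\xi t)K(t)\,dt .
\]
The integrals converge absolutely. In the last step we put $y=e^t\sigma$, so that $|e_1-y|^2=e^t(2\cosh t-2\sigma_1)$, and used $a+b=n$. By the definition of $K_L$ and Parseval's identity, the double integral in \eqref{functional} equals
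\[
\int_\R K(t)\int_0^L(v(\tau+t)-v(\tau))^2\,d\tau\,dt=2L\sum_k|\hat u_k|^2\int_\R(1-\cos k\omega t)K(t)\,dt .
\]
So the numerator of $\mathscr F_L(v)$ is $c_{n,\gamma}L\,Q_\omega(u)$. The denominator is $L^{2/q}\|u\|_q^2$.
\end{proof}

\section{Technical results}

\subsection{Growth of the symbol}

\begin{lem}\label{growth}
For all $\xi\geq\omega_0$ we have $m(\xi)\geq\beta\,(\xi/\omega_0)^{2s}$.
\end{lem}

\begin{proof}
Since $m(\omega_0)=\beta$, it is enough to show that $\xi m'\geq2s\,m$ for $\xi\geq\omega_0$. From \eqref{product},
\begin{equation}\label{logder}
\frac{\xi\Theta'}{\Theta}=\sum_{j\geq0}\Big(\frac{2\xi^2}{a_j^2+\xi^2}-\frac{2\xi^2}{b_j^2+\xi^2}\Big)
=\sum_{j\geq0}\frac{2b_j^2}{b_j^2+\xi^2}\Big(1-\frac1{f_j}\Big).
\end{equation}

If $\xi\leq b$, the second sum is at least $\sum_j(1-1/f_j)\geq1-\prod_j(1/f_j)=1-1/\Theta$. Thus $\xi\Theta'\geq\Theta-1$. As $m(\xi)\geq\beta$ and $b<n$, we get
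\[
\xi m'\geq m-1\geq\Big(1-\frac1\beta\Big)m=\frac{2\gamma}{b}\,m\geq2s\,m .
\]

If $\xi\geq b$, we bound the first sum by a telescoping one, as in Makai's proof of Mathieu's inequality \cite{Makai}. The function $R(y)=((y-1)^2+1+\xi^2)^{-1}$ satisfies
\[
R(y)-R(y+2)=\frac{4y}{(y^2+\xi^2)^2+4\xi^2+4}\leq\frac{4y}{(y^2+\xi^2)^2}\qquad\text{for }y>0 .
\]
For $y\in[a,b]$ we have $|y-1|\leq b-1$, because $a+b\geq2$. Hence $(y-1)^2+1\leq b^2\leq\xi^2$, which gives $\xi^2R(y)\geq\frac12$. Therefore
\[
\frac{\xi\Theta'}{\Theta}=\sum_{j\geq0}\int_{a_j}^{b_j}\frac{4\xi^2y}{(y^2+\xi^2)^2}\,dy
\geq\int_a^b\xi^2R(y)\,dy\geq\frac{b-a}2=\gamma .
\]
Since $\nu\geq1$ and $n\geq2$, it follows that $\xi m'\geq\gamma\nu\Theta\geq\gamma m\geq2s\,m$.
\end{proof}

\subsection{A Sobolev inequality on the circle}
Let $\alpha=1/q=\frac12-s$. Define an even sequence $(\mu_k)_{k\in\Z}$ by $\mu_0=1$ and
\begin{equation}\label{recursion}
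(k+\alpha)\mu_{k+1}=(k+1-\alpha)\mu_k
\end{equation}
for $k\geq0$. By evenness, \eqref{recursion} holds for every $k\in\Z$. Since $\mu_k$ is a constant multiple of $\Gamma(|k|+1-\alpha)/\Gamma(|k|+\alpha)$, we have $\mu_k\asymp(1+|k|)^{2s}$.

For $k\geq1$, the function $g(r)=\log\frac{k+1/2+r}{k+1/2-r}$ is strictly convex on $[0,\frac12]$ and vanishes at $0$. So $g(s)<2s\,g(\frac12)$, that is, $\mu_{k+1}/\mu_k<(\frac{k+1}k)^{2s}$. Consequently
\begin{equation}\label{mubound}
\mu_1=\beta,\qquad \mu_k<\beta k^{2s}\quad\text{for }k\geq2 .
\end{equation}

\begin{prop}[Lieb \cite{Lieb}, Beckner \cite{Beckner}]\label{circle}
Every $u\in H^s$ satisfies
\[
\|u\|_q^2\leq B(u):=\sum_{k\in\Z}\mu_k|\hat u_k|^2 .
\]
\end{prop}

\begin{proof}
Fix $p\in(2,q)$. By \eqref{compact}, $S=\inf\{B(u):u\in H^s,\ \|u\|_p=1\}$ is positive and is attained at some $u$. We shall prove that $S\geq\frac{p-2}{q-2}$; the proposition follows by letting $p\uparrow q$. With $B(\cdot,\cdot)$ the bilinear form of $B$, the first and second variations at $u$ give, for $h\in H^s$,
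\begin{gather}
B(u,h)=S\int|u|^{p-2}uh,\label{first}\\
B(h)\geq(p-1)S\int|u|^{p-2}h^2\qquad\text{if }\int|u|^{p-2}uh=0.\label{second}
\end{gather}

First we show that $\int|u|^p\cos x=\int|u|^p\sin x=0$. Let $\phi_r$ be the flow of the vector field $\sin x\,\partial_x$ on $\T$. The operators $T_rh=(\phi_r')^\alpha\,h\circ\phi_r$ form a group with generator $Xh=h'\sin x+\alpha h\cos x$, and
\[
2Xe^{ikx}=(k+\alpha)e^{i(k+1)x}-(k-\alpha)e^{i(k-1)x}.
\]
For smooth real $h$, \eqref{recursion} therefore yields
\[
2B(h,Xh)=\sum_k\big[(k+\alpha)\mu_{k+1}-(k+1-\alpha)\mu_k\big]\operatorname{Re}\big(\hat h_k\overline{\hat h_{k+1}}\big)=0 .
\]
Thus $B(T_rh)=B(h)$ for smooth $h$, and by density for all $h\in H^s$. As $u$ is a minimizer, the function
\[
r\mapsto\int|T_ru|^p=\int|u|^p(\phi_{-r}')^{1-p/q}=1-r\Big(1-\frac pq\Big)\int|u|^p\cos x+O(r^2)
\]
has a maximum at $r=0$. So $\int|u|^p\cos x=0$. Translates of $u$ are minimizers too, so $\int|u|^p\sin x=0$ as well.

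We may now take $h=u\cos x$ and $h=u\sin x$ in \eqref{second}. Adding the two inequalities,
\[
(p-1)S\leq\sum_k\frac{\mu_{k+1}+\mu_{k-1}}2\,|\hat u_k|^2 .
\]
The coefficient with $k=0$ is $\mu_0+q-2$. Each of the others is at most $\mu_k$, since by \eqref{recursion}
\[
\mu_{k+1}-\mu_k=\frac{2s\mu_k}{k+\alpha}<\frac{2s\mu_k}{k-\alpha}=\mu_k-\mu_{k-1}\qquad\text{for }k\geq1 .
\]
Hence $(p-1)S\leq S+(q-2)\hat u_0^2$. Finally, \eqref{first} with $h=1$ gives $|\hat u_0|\leq S\int|u|^{p-1}\leq S$. Thus $(p-2)S\leq(q-2)S^2$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $L_0=2\pi/\omega_0$ and $\omega=2\pi/L$. By Lemma \ref{fourier} we have to minimize $Q_\omega(u)/\|u\|_q^2$ over $H^\gamma\setminus\{0\}$. This quotient equals $1$ on constants. Since $Q_\omega^{1/2}$ is an equivalent norm on $H^\gamma$ and $\gamma>s$, a minimizer exists for every $L$, by \eqref{compact} and weak lower semicontinuity. Any minimizer $u$ satisfies, for some $\lambda>0$, the Euler--Lagrange equation
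\begin{equation}\label{EL}
m(k\omega)\,\hat u_k=\lambda\,\big(|u|^{\beta-1}u\big)^{\wedge}_k\qquad\text{for all }k\in\Z .
\end{equation}

\subsection{Periods $L>L_0$}
Here $\omega<\omega_0$, so $m(\omega)<\beta$. For $u=1+\varepsilon\cos x$,
\[
Q_\omega(u)=1+\tfrac12m(\omega)\varepsilon^2,\qquad\|u\|_q^2=1+\tfrac12\beta\varepsilon^2+o(\varepsilon^2).
\]
The minimum is therefore less than $1$, and no minimizer is constant.

\subsection{Periods $L\leq L_0$}
Here $\omega\geq\omega_0$, so Lemma \ref{growth} and \eqref{mubound} give
\[
m(k\omega)\geq\beta|k|^{2s}\geq\mu_k\qquad\text{for }k\neq0,
\]
and the second inequality is strict for $|k|\geq2$. Also $m(0)=\mu_0$. By Proposition \ref{circle},
\[
Q_\omega(u)\geq B(u)\geq\|u\|_q^2\qquad\text{for all }u\in H^\gamma .
\]
Hence constants are minimizers, and every minimizer has $\hat u_k=0$ for $|k|\geq2$. For such a function, \eqref{EL} reads
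\[
\lambda|u|^{\beta-1}u=\hat u_0+m(\omega)(u-\hat u_0).
\]
The range of $u$ is an interval, and $y\mapsto|y|^{\beta-1}y$ is not affine on any interval of positive length. So $u$ is constant.

The two alternatives in the theorem exclude each other, so they determine $L_0$. This completes the proof of Theorem \ref{main}.\qed

\begin{rem}
The proof needed no regularity of the minimizers. For completeness we recall the standard argument showing that they are smooth and, up to sign, positive. For $\nu=1$ and $L>L_0$, a multiple of any minimizer is then a classical Delaunay-type solution of \eqref{cylinder}.

Since $K_L>0$, we have $\mathscr F_L(|v|)<\mathscr F_L(v)$ if $v$ changes sign. After multiplying by a constant we may thus assume $u\geq0$ and $\lambda=1$. Then \eqref{EL} says $u=G*u^\beta$, where $\hat G_k=1/m(k\omega)$. These coefficients decrease in $|k|$ and are $O(|k|^{-2\gamma})$. Splitting the series at $|k|\approx1/|x|$ and summing the tail by parts, we find $G(x)=O(|x|^{\delta-1})$ for every $0<\delta<\min\{1,2\gamma\}$. Hence $G\in L^{1/(1-\delta)}$ for every such $\delta$; fix one with $\delta>2s$.

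If $u\in L^p$ with $p\geq q$, Young's inequality gives $u\in L^{\tilde p}$ with $1/\tilde p=\max\{0,\beta/p-\delta\}$. As $\beta/p-\delta\leq1/p-(\delta-2s)$, finitely many steps show that $u$ is bounded. For $0\le\rho\leq1$ we then have
\[
u\in H^\rho\ \Longrightarrow\ u^\beta\in H^\rho\ \Longrightarrow\ u\in H^{\rho+2\gamma}.
\]
So $u\in H^{1+2\gamma}\subset\mathcal C^{2\gamma+\varepsilon}$ for small $\varepsilon>0$, and \eqref{cylinder}, with $\nu\kappa_{n,\gamma}$ in place of $\kappa_{n,\gamma}$, holds pointwise. At a zero of $v$ its left side would be negative, so $v>0$. The implications above now hold for every $\rho\geq0$, and $v\in\mathcal C^\infty$.
\end{rem}

\end{document}
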